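\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}

\title{Linear forms of a given Diophantine type:\\ sharp error terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\spanned}{span}
\DeclareMathOperator{\dist}{dist}

\renewcommand{\vec}[1]{\mathbf{#1}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\al}{{\boldsymbol\alpha}}
\newcommand{\be}{{\boldsymbol\beta}}
\newcommand{\om}{{\boldsymbol\omega}}
\newcommand{\si}{{\boldsymbol\sigma}}
\newcommand{\bxi}{{\boldsymbol\xi}}

\begin{document}

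\maketitle

\begin{abstract}
We find the optimal error term in the theorem of German and Moshchevitin on linear forms of a given Diophantine type, for all systems in at least two variables and all norms. When every best approximation of a form in $n$ variables is prescribed, we lower their error $\psi^2$ to $\psi^{2+1/n}$, and we show that for a random $\psi$ the critical exponent is exactly $n+1$.
\end{abstract}

\section{Approximation to one number}

Let $\varphi$ be a decreasing function and let $\|\cdot\|$ be the distance to $\Z$. One may look for a number $\alpha$ such that $\|q\alpha\|$ comes close to $\varphi(q)$ infinitely often, but eventually never falls noticeably below it. Such numbers were found by M.~Hall \cite{Hall} for $\varphi(q)=c/q$ with small $c$ (this is \emph{Hall's ray}) and by V.~Jarn\'ik \cite{Jar} for $\varphi(q)=o(1/q)$.

S.~Baker and B.~Ward \cite{BW} studied how small the relative error can be. Take, for example, $\varphi(q)=q^{-\nu}$ with an integer $\nu\geq2$. They showed that the conditions
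\[ \|q\alpha\|\leq\varphi(q)\ \text{ infinitely often},\qquad
   \|q\alpha\|\geq\varphi(q)\big(1-Cq^{-\nu(\nu+1)}\big)\ \text{ for all large }q \]
are compatible if $C$ is large and incompatible if $C<1$. As they report, the negative part was also obtained by N.~Moshchevitin and Pitcyn.

\section{Simultaneous approximations}

For $m$ numbers one writes $\varphi(t)=\psi(t)t^{-1/m}$ with $\psi$ small and non-increasing. R.~Akhunzhanov and N.~Moshchevitin \cite{AM} obtained the relative error $O(\psi)$, which R.~Akhunzhanov \cite{Akh} lowered to $O(\psi^{1+1/m})$. Hausdorff dimensions of sets of exact order were computed by P.~Bandi and N.~de~Saxc\'e \cite{BS} and, for matrices, by Y.~He, B.~Li and B.~Wang \cite{HLW}.

The case of constant $\psi$ has advanced very recently. D.~Kleinbock \cite{Kl} proved that the multidimensional Lagrange spectrum is dense in an interval. Y.~Cheung, Z.~W.~Wang and R.~Zhang \cite{CWZ} found Hall's ray for two numbers, and Y.~Wei and B.~Yang \cite{WY} for any $m\geq2$. In our terms, the last two theorems assert the relative error $o(1)$.

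\section{Linear forms}

From now on $n\geq2$, $m\geq1$, and the spaces $\R^n$, $\R^m$ carry arbitrary norms, both written $|\cdot|$ (on $\R^1$ we take the absolute value). By $\|\vec y\|$ we mean the distance from $\vec y\in\R^m$ to $\Z^m$. The subscripts $2$ and $\infty$ refer to the Euclidean norm and the sup-norm. We put
\[ \varphi(t)=\frac{\psi(t)}{t^{n/m}}. \]
Our starting point is the following result of O.~German and N.~Moshchevitin.

\begin{theorem}[\cite{GM}] \label{t:GM}
Let $m=1$, $n=2$ and let the norm be Euclidean. There are $A,B>0$ such that for every non-increasing $\psi:\R_+\to(0,A]$ uncountably many $\al\in\R^2$ satisfy
\begin{align*}
\|\langle\al,\vec x\rangle\|&\geq\varphi(|\vec x|)\big(1-B\psi(|\vec x|)\big)\quad\text{for all }\vec x\in\Z^2\setminus\{\vec 0\},\\
\|\langle\al,\vec x\rangle\|&\leq\varphi(|\vec x|)\big(1+B\psi(|\vec x|)\big)\quad\text{for infinitely many }\vec x\in\Z^2.
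\end{align*}
\end{theorem}

They expected an analogue for systems of forms and arbitrary norms. We prove one with the best possible error term. For $m=1$ let $N(t)$ be an integer nearest to $1/\varphi(t)$, and for large $t$ put
\[ \varphi^*(t)=\varphi\big(N(t)\,t\big). \]
Since $\psi$ does not increase, $\varphi^*(t)\leq(1+o(1))\varphi(t)^{n+1}$.

\begin{theorem} \label{t:sharp}
There is $A>0$, depending only on $m$, $n$ and the norms, with the following property. Let $\psi:\R_+\to(0,A]$ be non-increasing, and if $m\geq2$ let $\Phi$ be any function with $\Phi>\varphi$. Then there is a continuum of real $m\times n$ matrices $\Theta$ such that
\begin{equation} \label{eq:lower}
\|\Theta\vec x\|>\varphi(|\vec x|)\quad\text{for all }\vec x\in\Z^n\setminus\{\vec 0\},
\end{equation}
while for every $\e>0$ infinitely many $\vec x\in\Z^n$ satisfy
\begin{equation} \label{eq:upper}
\|\Theta\vec x\|<
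\begin{cases}
\varphi(|\vec x|)\big(1+(2+\e)\varphi^*(|\vec x|)\big), & m=1,\\
\Phi(|\vec x|), & m\geq2.
\end{cases}
\end{equation}
For $m=1$ the statement with $\e=0$ is false, whatever $n$, $A$ and the norm are.
\end{theorem}

Thus in Theorem \ref{t:GM} the factors $1-B\psi$ and $1+B\psi$ may be replaced by $1$ and $1+3\psi^3|\vec x|^{-6}$. For constant $\psi$ this is a sharp quantitative form of Hall's ray for linear forms. The obstruction for $m=1$ is of the same nature as in \cite{BW}. For $m\geq2$ there is no obstruction at all.

\section{Best approximations}

In this section $m=1$.

\begin{definition}
A non-zero $\vec m\in\Z^n$ is a \emph{best approximation} for $\langle\al,\cdot\rangle$ if $\|\langle\al,\vec m\rangle\|\leq\|\langle\al,\vec x\rangle\|$ for all $\vec x\in\Z^n$ with $0<|\vec x|\leq|\vec m|$, the inequality being strict when $|\vec x|<|\vec m|$.
\end{definition}

We consider only those $\al$ for which $1,\alpha_1,\dots,\alpha_n$ are linearly independent over $\Q$. Their best approximations form an infinite sequence $\pm\vec m_k$ of increasing norm. Put
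\[ \theta_k=\|\langle\al,\vec m_k\rangle\|\cdot|\vec m_k|^n. \]
The main theorem of \cite{GM}, from which Theorem \ref{t:GM} is deduced there, says that in the Euclidean plane one can have $\theta_k=\psi(|\vec m_k|)+O(\psi(|\vec m_k|)^2)$ for \emph{all} $k$. We improve it as follows.

\begin{theorem} \label{t:all}
For every $n\geq2$ and every norm there are $A,B>0$ with the following property. For every non-increasing $\psi:\R_+\to(0,A]$ there is a continuum of $\al\in\R^n$ such that
\[ \psi(|\vec m_k|)<\theta_k<\psi(|\vec m_k|)+B\psi(|\vec m_k|)^{2+1/n}\quad\text{for all }k. \]
\end{theorem}

For a random function we find the critical exponent. Let $\tau_1,\tau_2,\dots$ be independent, with $\tau_i$ uniformly distributed in $[4^{-i},2\cdot4^{-i}]$. Define a non-increasing function by
\begin{equation} \label{eq:random}
\psi(t)=\tau_i\quad\text{for }\ i!\leq t<(i+1)!,\qquad \psi(t)=\tau_1\quad\text{for }\ t<1.
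\end{equation}

\begin{theorem} \label{t:critical}
Fix $n\geq2$, a norm and $\kappa>0$, and consider the relation
\begin{equation} \label{eq:kappa}
\theta_k=\psi(|\vec m_k|)+O\big(\psi(|\vec m_k|)^\kappa\big),\qquad k\to\infty,
\end{equation}
with $\psi$ given by \eqref{eq:random}. If $\kappa<n+1$, then almost surely some $\al\in\R^n$ satisfies \eqref{eq:kappa}. If $\kappa>n+1$, then almost surely none does.
\end{theorem}

Taking $\min(\psi,A)$ we see that the exponent in Theorem \ref{t:all} cannot be raised above $n+1$.

Below, implied constants depend only on $m$, $n$ and the norms, unless we say otherwise.

\section{Proof of Theorem \ref{t:sharp}}

We first build a cube in an affine subspace of matrices, all of whose points satisfy \eqref{eq:upper} infinitely often. Then we find points of this cube satisfying \eqref{eq:lower}. Put
\[ d=m+n,\qquad\gamma=1-\frac1{2d}, \]
so that $n\gamma>1$. For $m=1$ and large $X$ put
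\[ \Phi(X)=\varphi(X)+\Big(2+\frac1{N(X)}\Big)\frac{\varphi^*(X)}{N(X)}. \]
As $N(X)\varphi(X)\to1$, it suffices for every $m$ to have $\|\Theta\vec x\|<\Phi(|\vec x|)$ infinitely often.

\subsection{Admissible points}

Call $\vec y\in\R^m$ \emph{admissible} for $X>0$ if
\[ \|t\vec y\|>\varphi(tX)\ \text{ for all }t\in\N\qquad\text{and}\qquad
   \sum_{t=1}^\infty t^{-n\gamma}\|t\vec y\|^{-m\gamma}<\infty. \]
The series is locally integrable, so it converges for almost all $\vec y$. The first condition means that $\vec y$ avoids the closed balls of radii $\varphi(tX)/t$ centred at $\vec k/t$, $\vec k\in\Z^m$. We call these balls \emph{forbidden}.

\begin{lemma} \label{l:admissible}
For every large $X$ there is an admissible point $\vec y(X)$ with $|\vec y(X)|<\min(1,\Phi(X))$.
\end{lemma}

\begin{proof}
Put $r=\varphi(X)$. Then $r$ is small and $\varphi(tX)\leq rt^{-n/m}$ for $t\geq1$.

\emph{Case $m=1$.} Put $N=N(X)$ and $\rho=\varphi(NX)/N\leq rN^{-3}$. The interval $J=(r,\Phi(X))$ has length $(2+1/N)\rho$. If $y\in J$ and $t<N$, then $r<ty<1-r/4$, whence $\|ty\|>rt^{-2}$. So only $t\geq N$ matter. For them the forbidden intervals have radii at most $\rho(N/t)^3$, and it is enough to consider reduced fractions.

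The centres of the forbidden intervals meeting $J$ lie in an interval of length $5\rho\leq6N^{-4}$. Hence at most one of them has $t\leq N^2/4$, and it removes length at most $2\rho$. The number of those with $U<t\leq2U$ is $\ll1+N^{-4}U^2$. Summing over $U=2^jN^2/4$, $j\geq0$, we see that they remove length
\[ \ll\rho\sum_U\big(N^3U^{-3}+N^{-1}U^{-1}\big)\ll\rho N^{-3}. \]
So a subset of $J$ of positive measure remains.

\emph{Case $m\geq2$, $(m,n)\neq(2,2)$.} Here $n(m-1)>m$. Consider a sphere $|\vec y|=r'$ with $r<r'<2r$, and measure its subsets by solid angle. A forbidden ball meets it only if $\vec k\neq\vec 0$ and $\big||\vec k|-tr'\big|\leq r$. This forces $t\gg1/r$ and leaves $\ll(tr)^{m-1}$ points $\vec k$. Each ball covers a proportion $\ll t^{-(1+n/m)(m-1)}$ of the sphere. The total proportion covered is $\ll r^{m-1}\sum_tt^{-n(m-1)/m}$, which is less than $1/2$ for small $r$. It remains to integrate over $r<r'<\min(2r,\Phi(X))$.

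\emph{Case $m=n=2$.} Take $y_1=1/(K+\sqrt2)$ with an integer $K\asymp1/r$ such that $|(y_1,0)|<r$. The inequalities $r<|\vec y|<\min(2r,\Phi(X))$ hold for an interval of values of $y_2$. For $t\leq c/r$, with a small constant $c$, we have $\|t\vec y\|=t|\vec y|>r$. For $t>c/r$ the expansion $y_1=[0;K+1,2,2,\dots]$ gives $\|ty_1\|\gg1/t$, so that $\|t\vec y\|>r/t$.

Since $\|t\vec y\|^2\gg\|ty_1\|\,\|ty_2\|$, the integral of our series over $y_2$ is $\ll\sum_t t^{-2\gamma}\|ty_1\|^{-\gamma}$. This is finite, because $y_1$ is badly approximable and therefore $\sum_{t\leq U}\|ty_1\|^{-\gamma}\ll_KU$.
\end{proof}

\subsection{A subspace of matrices}

Let $\bxi=(\om,\be)\in\R^{n-1}\times\R^m$. Write $\vec x\in\Z^n$ as $(q,\vec x')$ with $q\in\Z$. Let $I_0$ be the cube of $m\times(n-1)$ matrices with entries in $[0,1]$. For $S\in I_0$ define $\Theta_S$ by
\[ \Theta_S\vec x=q\be+S\vec v(\vec x),\qquad\vec v(\vec x)=\vec x'-q\om. \]
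The map $S\mapsto\Theta_S$ is injective. For $q\in\N$ put $f_q(\bxi)=q^{-n\gamma}\|q\bxi\|_\infty^{-m\gamma}\in(0,\infty]$.

\begin{lemma} \label{l:subspace}
There are $\bxi\in[0,1]^{d-1}$ and $E\subset\N$ such that

$1)$ $\sum_{q\notin E}f_q(\bxi)\leq C$, where $C$ depends only on $m$ and $n$;

$2)$ if $|q|\in E$ and $|\vec v(\vec x)|_\infty<1/2$, then $\|\Theta_S\vec x\|>\varphi(|\vec x|)$ for all $S\in I_0$;

$3)$ infinitely many $\vec x$ satisfy $\|\Theta_S\vec x\|<\Phi(|\vec x|)$ for all $S\in I_0$.
\end{lemma}

\begin{proof}
We construct nested open cubes $W_i$ and increasing finite sets $E_i$ such that $F_i=\sum_{q\notin E_i}f_q$ is less than $C$ on a subset of $W_i$ of positive measure. Start with $W_0=(1/4,3/4)^{d-1}$ and $E_0=\varnothing$. A suitable $C$ exists because $F_0$ is integrable.

Let $W_i$ and $E_i$ be given. For a large prime $Q$ and $\bxi\in W_i$ put
\[ \vec x=(Q,\lfloor Q\om\rfloor),\qquad\vec y=\vec y(|\vec x|),\qquad
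   \bxi^Q=Q^{-1}\big(\lfloor Q\om\rfloor,\ \lfloor Q\be\rfloor+\vec y\big), \]
the integer part being taken coordinatewise. Then $\bxi^Q\to\bxi$ as $Q\to\infty$.

Let $Q\nmid q$. The first coordinate shows that $\|q\bxi^Q\|_\infty\geq1/Q$. If $\om$ is fixed and $\be$ runs over $[0,1)^m$, the last $m$ coordinates of $q\bxi^Q$ are equidistributed modulo $1$ in a translate of $Q^{-1}\Z^m$. Since $m\gamma<m$, it follows that, uniformly in $Q$,
\begin{equation} \label{eq:mean}
\int_{W_i}f_q(\bxi^Q)\,d\bxi\ll q^{-n\gamma}\qquad(Q\nmid q).
\end{equation}
Choose $\eta>0$ such that $G=\{\bxi\in W_i: F_i(\bxi)<C-\eta\}$ has positive measure. By \eqref{eq:mean} there is $q_0$, independent of $Q$, such that $\sum_{q>q_0,\,Q\nmid q}f_q(\bxi^Q)<\eta$ on at least half of $G$. By continuity, for each $\bxi\in G$ and all large $Q$ we have $\bxi^Q\in W_i$ and $\sum_{q\leq q_0,\,q\notin E_i}f_q(\bxi^Q)<C-\eta$. Hence there are a prime $Q>i$ and a point $\bxi_{i+1}=\bxi^Q\in W_i$ with
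\[ \sum_{q\notin E_i,\ Q\nmid q}f_q(\bxi_{i+1})<C. \]
Fix the corresponding $\vec x$ and $\vec y$. As $\vec y$ is admissible, $\sum_tf_{tQ}(\bxi_{i+1})$ converges. So for $E_{i+1}=E_i\cup\{Q,2Q,\dots,t_0Q\}$ with large $t_0$ we get $F_{i+1}(\bxi_{i+1})<C$.

At the point $\bxi_{i+1}$ we have $\vec v(\vec x)=\vec 0$ and $\Theta_S\vec x\equiv\vec y \pmod{\Z^m}$. Therefore on a small cube $W_{i+1}$ centred at $\bxi_{i+1}$, with closure in $W_i$, the inequalities
\[ |\vec v(t\vec x)|_\infty<\tfrac12,\qquad\|\Theta_S(t\vec x)\|>\varphi(t|\vec x|),\qquad\|\Theta_S\vec x\|<\Phi(|\vec x|) \]
hold for $1\leq t\leq t_0$ and all $S\in I_0$.

The mean of $\|\cdot\|_\infty^{-m\gamma}$ over a cube with centre $\vec a$ and side $h$ is $\ll\|\vec a\|_\infty^{-m\gamma}$. Indeed, this is clear if $h\leq\|\vec a\|_\infty$, and in any case the mean is $\ll\min(1,h)^{-m\gamma}$. By dominated convergence, the mean of $F_{i+1}$ over $W_{i+1}$ tends to $F_{i+1}(\bxi_{i+1})$ as the cube shrinks. So it is less than $C$ for a small enough cube, and the step is complete.

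Let the diameters tend to zero, and put $\bxi=\lim\bxi_i$, $E=\bigcup E_i$. Fatou's lemma gives $1)$. Statements $2)$ and $3)$ hold by construction, since for each $q$ at most one $\vec x$ has $|\vec v(\vec x)|_\infty<1/2$.
\end{proof}

\subsection{Choice of the matrix}

The next lemma is modelled on the construction of badly approximable points on lines by D.~Badziahin, A.~Pollington and S.~Velani \cite{BPV}. The bookkeeping by a potential is that of L.~Fishman, D.~Simmons and M.~Urba\'nski \cite{FSU}.

\begin{lemma} \label{l:cantor}
Let $\bxi$ be as in Lemma \ref{l:subspace}. If $A$ is small enough, then $\Theta_S$ satisfies \eqref{eq:lower} for a continuum of $S\in I_0$.
\end{lemma}

\begin{proof}
For $\vec z=(\vec x,\vec p)\in\Z^n\times\Z^m$ with $\vec x\neq\vec 0$ put
\[ D_{\vec z}=\{S\in I_0:|\Theta_S\vec x-\vec p|\leq\varphi(|\vec x|)\},\qquad
   w_{\vec z}=\frac{\varphi(|\vec x|)}{|\vec v(\vec x)|_\infty}. \]
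Let $R$ be a large integer and $V_l=\frac12R^{lm/d}$. For a closed cube $I\subset I_0$ of side $R^{-l}$ put
\[ P_l(I)=\sum(R^lw_{\vec z})^{m\gamma}, \]
the sum being over all $\vec z$ with $|\vec v(\vec x)|_\infty<V_l$ and $D_{\vec z}\cap I\neq\varnothing$. Call $I$ \emph{good} if $P_l(I)\leq R^{-m\gamma}$. We shall show that $I_0$ is good, and that when a good cube is cut into cubes $R$ times smaller, at least half of them are good. This proves the lemma: the common point of a nested sequence of good cubes lies in no $D_{\vec z}$, since $R^lw_{\vec z}\to\infty$.

Let $\vec z$ occur in $P_0(I_0)$. Then $q\neq0$, $|q|\notin E$ and $\|q\bxi\|_\infty\ll\varphi(|\vec x|)+|\vec v(\vec x)|_\infty$. Statement $1)$ of Lemma \ref{l:subspace} gives $\|q\bxi\|_\infty\gg|q|^{-n/m}$, while $\varphi(|\vec x|)\ll A|q|^{-n/m}$. For small $A$ we get $|\vec v(\vec x)|_\infty\gg\|q\bxi\|_\infty>0$ and $w_{\vec z}^{m\gamma}\ll A^{m\gamma}f_{|q|}(\bxi)$. Each $q$ corresponds to $O(1)$ points $\vec z$. Thus $P_0(I_0)\ll A^{m\gamma}$, and $I_0$ is good if $A$ is small in terms of $R$.

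Now let $I$ be a good cube of side $R^{-l}$. Each $\vec z$ occurring in $P_l(I)$ has $w_{\vec z}\leq R^{-l-1}$. Solving for the column of $S$ that multiplies the largest coordinate of $\vec v(\vec x)$, we see that $D_{\vec z}$ meets a proportion at most $C_1R^{-m}$ of the subcubes, with $C_1\ll1$. Fix $R$ so that $C_1R^{m\gamma-m}\leq1/4$. Then for at least half of the subcubes these $\vec z$ contribute at most $R^{-m\gamma}/2$ to $P_{l+1}$.

It remains to bound the contribution of the \emph{new} points $\vec z$, those with $V_l\leq|\vec v(\vec x)|_\infty<V_{l+1}$ and $D_{\vec z}\cap I\neq\varnothing$. Take a constant $c>0$ such that always $|\vec x|\geq c|\vec v(\vec x)|_\infty$. Put $V=V_l$ and $\delta=\psi(cV)$, fix $S\in I$, and consider the unimodular lattice
\[ \Lambda=\big\{\big(V^{-1}\vec x,\ V^{n/m}(\Theta_S\vec x-\vec p)\big):(\vec x,\vec p)\in\Z^d\big\}. \]
Let $\lambda=(c'\delta)^{m/d}$ with a small constant $c'$. Suppose that both components of a non-zero point of $\Lambda$ have norm at most $\lambda$. Then $\vec x\neq\vec 0$, $|\vec v(\vec x)|_\infty\leq\lambda V/c<V$ and
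\[ \varphi(|\vec x|)\geq\delta(\lambda V)^{-n/m}=\lambda V^{-n/m}/c'. \]
So $S\in D_{\vec z}$ and $w_{\vec z}\geq(c/c')V^{-d/m}>R^{-l}$, which is impossible for a good cube. Thus the first minimum of $\Lambda$ is $\gg\lambda$. The last one is $\gg1$, so a ball of radius $O(1)$ contains $\ll\lambda^{1-d}$ points of $\Lambda$.

Every new $\vec z$ satisfies $|\Theta_S\vec x-\vec p|\ll\varphi(|\vec x|)+R^{-l}V\ll V^{-n/m}$. So for each $j\in\Z$ the new $\vec z$ with $jV\leq q<(j+1)V$ give points of $\Lambda$ in a ball of radius $O(1)$. They have $|\vec x|\geq cV$ and $|\vec x|\gg(1+|j|)V$, whence $R^{l+1}w_{\vec z}\ll\delta(1+|j|)^{-n/m}$. The total contribution of the new points is therefore
\[ \ll\lambda^{1-d}\delta^{m\gamma}\sum_j(1+|j|)^{-n\gamma}\ll\delta^{m/(2d)}\leq A^{m/(2d)}. \]
For small $A$ it is less than $R^{-m\gamma}/2$.
\end{proof}

Lemmas \ref{l:subspace} and \ref{l:cantor} prove the existence part of Theorem \ref{t:sharp}.

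\subsection{Optimality}

Let $m=1$ and let $X_1<X_2<\dots$ be the values of the norm on $\Z^n\setminus\{\vec 0\}$. Choose integers $N_j\geq10$ with $X_1^n/N_1\leq A$ and $X_{j+1}^n/N_{j+1}\leq X_j^n/(2N_j)$. For each $j$ we have $N_jX_j=X_i$ for some $i>j$. Put $N_j^*=N_i$, so that $N_j^*\geq N_j^{n+1}$, and define
\[ \frac1{\varphi(X_j)}=N_j\Big(1+\frac1{N_j^*}\Big)\in\Big(N_j,\,N_j+\frac12\Big). \]
The numbers $X_j^n\varphi(X_j)$ decrease, so they extend to a non-increasing function $\psi\leq A$. We have $N(X_j)=N_j$, and $\varphi^*=\varphi^*(X_j)$ lies strictly between $1/(N_j^*+1)$ and $1/N_j^*$.

Assume \eqref{eq:lower}, and let $|\vec x|=X_j$, $y=\|\Theta\vec x\|$. Then $N_jy>1-1/(N_j^*+1)>1-\varphi^*$. Applying \eqref{eq:lower} to $N_j\vec x$ we get $\|N_jy\|>\varphi^*$. Hence $N_jy>1+\varphi^*$ and
\[ \frac y{\varphi(X_j)}>(1+\varphi^*)\Big(1+\frac1{N_j^*}\Big)>1+2\varphi^*. \]
So \eqref{eq:upper} with $\e=0$ has no solutions, and Theorem \ref{t:sharp} is proved.

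\section{Proof of Theorem \ref{t:all}}

\subsection{Projected lattices}

We attach to a best approximation a lattice of rank $n$, in the spirit of the Farey lattices of Y.~Cheung and N.~Chevallier \cite{CC}. For $\vec w=(\underline{\vec w},p)\in\Z^n\times\Z$ put $L_\al(\vec w)=\langle\al,\underline{\vec w}\rangle-p$. Let $\vec z\in\Z^{n+1}$ be primitive, with $\vec x=\underline{\vec z}\neq\vec 0$ and $L_\al(\vec z)>0$. Put
\[ \eta_\al(\vec w)=\frac{L_\al(\vec w)}{L_\al(\vec z)},\qquad
   \pi_\al(\vec w)=\underline{\vec w}-\eta_\al(\vec w)\vec x,\qquad
   \Gamma(\vec z,\al)=L_\al(\vec z)^{1/n}\pi_\al(\Z^{n+1}). \]
The kernel of $\pi_\al$ is $\Z\vec z$. The map $\vec w\mapsto(\pi_\al(\vec w),L_\al(\vec w))$ preserves volume, so $\Gamma(\vec z,\al)$ is a unimodular lattice in $\R^n$. Objects attached to another point $\vec z'$ will carry a prime.

Put $\vec e=\vec x/|\vec x|_2$ and $r=L_\al(\vec z)/|\vec x|_2$, and let $\vec b^\perp$ be the component of $\vec b$ orthogonal to $\vec e$. Let $g_R$ multiply vectors orthogonal to $\vec e$ by $R$, and $\vec e$ by $R^{1-n}$. For $\si\perp\vec e$ let $u_\si\vec b=\vec b-\langle\si,\vec b\rangle\vec e$. Then $g_Ru_\si=u_{R^{-n}\si}\,g_R$. A direct computation gives
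\begin{equation} \label{eq:shift}
\eta_{\al+\vec s}(\vec w)=\eta_\al(\vec w)+\frac{\langle\vec s,\pi_\al(\vec w)\rangle}{L_{\al+\vec s}(\vec z)}.
\end{equation}
This has two consequences.

(P1) If $\si\perp\vec e$, then $\pi_{\al+r\si}=u_\si\pi_\al$ and $\Gamma(\vec z,\al+r\si)=u_\si\Gamma(\vec z,\al)$.

(P2) A shift of $\al$ by at most $\lambda r$, with $\lambda$ small, multiplies $L_\al(\vec z)$ by $1+O(\lambda)$. It changes $\pi_\al$ and $\Gamma(\vec z,\al)$ by linear maps within $O(\lambda)$ of the identity.

\begin{lemma} \label{l:best}
Let $\vec z_1,\vec z_2,\dots$ be primitive points, $\vec x_k=\underline{\vec z}_k\neq\vec 0$. Suppose that each pair $\vec z=\vec z_k$, $\vec z'=\vec z_{k+1}$ satisfies
\[ 0<L_\al(\vec z')<L_\al(\vec z),\qquad|\vec x|<|\vec x'|\leq|\vec x'-\vec x|, \]
and that all points of $\pi_\al(\Z^{n+1})$ other than $\vec 0,\pm\pi_\al(\vec z')$ have norm greater than $|\vec x'|+|\vec x|$. Then the best approximations of norm at least $|\vec x_1|$ are exactly the $\pm\vec x_k$, and $\|\langle\al,\vec x_k\rangle\|=L_\al(\vec z_k)$.
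\end{lemma}

\begin{proof}
It suffices to show that $|\underline{\vec w}|<|\vec x'|$ and $|\eta_\al(\vec w)|\leq1$ imply $\vec w\in\{\vec 0,\pm\vec z\}$. We have $|\pi_\al(\vec w)|<|\vec x'|+|\vec x|$. So either $\vec w\in\Z\vec z$, and we are done, or $\pm\vec w=\vec z'+a\vec z$ with $a\in\Z$. In the latter case $a\in\{0,-1\}$, which contradicts $|\underline{\vec w}|<|\vec x'|$.
\end{proof}

We also need the effective equidistribution of expanding horospheres, due to D.~Kleinbock and G.~Margulis \cite{KM}. The form below is property (EEP) of \cite[\S2]{KMi}, combined with the fact that the injectivity radius at a lattice is bounded below by a power of its first minimum. Let $\mu$ be the invariant probability measure on the space of unimodular lattices in $\R^n$. Let $\|F\|_\ell$ be the largest sup-norm of the Lie derivatives of $F$ of order at most $\ell$. Fix a smooth radial probability density $f$ supported in the unit ball of the hyperplane orthogonal to $\vec e$.

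\begin{lemma}[\cite{KM}, \cite{KMi}] \label{l:equi}
There are $a>0$ and $\ell\in\N$, depending only on $n$, with the following property. Let $R\geq1$ and let $\Gamma$ be a unimodular lattice such that $g_R\Gamma$ has no non-zero vector shorter than $R^{-a}$. Then for every smooth compactly supported $F$
\[ \int F(u_{R^n\si}\Gamma)f(\si)\,d\si=\int F\,d\mu+O\big(R^{-a}\|F\|_\ell\big). \]
\end{lemma}

\subsection{Induction lemma}

For a primitive $\vec z$ put
\[ Y=\varphi(|\vec x|),\qquad M=Y^{-1/n},\qquad T=M/|\vec x|_2\asymp\psi(|\vec x|)^{-1/n}. \]
So $T$ is large when $A$ is small. Let $\vec x_1$ be a shortest non-zero vector of $\Z^n$ for the norm $|\cdot|$, and put $c_0=\frac12|\vec x_1|_2^{-2}$. Let $\e>0$ be small and $c_1=3^{1-n}\e^n/200$.

Let $\mathcal U$ be the set of unimodular lattices having a basis $\vec b_1,\dots,\vec b_n$ with
\[ \frac\e2<|\vec b_1^\perp|_2\leq|\vec b_1|_2<\e,\qquad|\vec b_i|_2<\frac2\e,\qquad
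   \dist_2\Big(\sum_{i\geq2}t_i\vec b_i,\ \R\vec b_1\Big)>\max_{i\geq2}|t_i| \]
for all real $t_i$, not all zero. This set is open, and it contains a rectangular lattice with $|\vec b_1|_2=2\e/3$. Call a pair $(\vec z,\al)$ \emph{regular} if

(a) $L_\al(\vec z)=Y$ and $\Gamma(\vec z,\al)\in\mathcal U$;

(b) $g_T\Gamma(\vec z,\al)$ has no non-zero point $\vec b$ with $|\vec b^\perp|_2\leq c_0$ and $|\langle\vec b,\vec e\rangle|\leq c_1$.

\noindent For each regular pair we fix a basis as above. The constants are chosen in the order $C_0,\e,C_2,A$, where $C_0$ and $C_2$ appear below. In this subsection implied constants may depend on $\e$.

\begin{lemma} \label{l:step}
For every regular pair $(\vec z,\al)$ there are a regular pair $(\vec z',\al')$ and a point $\al^\circ=\al+r\si$, with $\si\perp\vec e$ and $1+|\si|_2\leq C_0$, such that

$1)$ $\pi_\al(\vec z')=\pm M\vec b_1$ and $|\vec x'-\vec x|\geq|\vec x'|$;

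$2)$ $\e M/3\leq|\vec x'|_2\leq2C_0\e M$ and $Y'/Y\ll T^{-n}$;

$3)$ $|\al'-\al^\circ|_2\ll C_2^n\,rT^{-n-1}$.
\end{lemma}

\begin{proof}
\emph{Choice of $\vec z'$.} Put $\Gamma=\Gamma(\vec z,\al)$ and $Q=T/C_2$. Take $\vec w_i$ with $\pi_\al(\vec w_i)=M\vec b_i$. Then $\vec z,\vec w_1,\dots,\vec w_n$ is a basis of $\Z^{n+1}$, and by \eqref{eq:shift}
\[ \eta_{\al+r\si}(\vec w_i)=\eta_\al(\vec w_i)+T\langle\si,\vec b_i\rangle. \]
We use the transference theorem \cite[Ch.~XI]{Cas}: if a symmetric convex body contains no non-zero point of a lattice, then its polar body, dilated by a factor $C(n)$, meets every coset of the dual lattice. By (b), every coset of the lattice dual to $\Gamma$ contains a point $T\si+O(T^{1-n})\vec e$ with $\si\perp\vec e$ and $|\si|_2\leq C(n)/c_0$. Put $C_0=C(n)/c_0+2$.

Thus we can prescribe all the numbers $\eta(\vec w_i)=\eta_{\al+r\si}(\vec w_i)$ modulo $1$, up to $O(T^{1-n})$. Adding multiples of $\vec z$ to the $\vec w_i$, we arrange that
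\begin{equation} \label{eq:eta}
\eta(\vec w_1)=O(T^{1-n}),\qquad\eta(\vec w_i)=\pm Q^{1-i}+O(T^{1-n})\quad(2\leq i\leq n),
\end{equation}
with a sign that we are free to choose. By convexity, one of the points $\vec z'=\pm\vec w_1$ satisfies $1)$. Since $\vec x'=\pm Mu_\si\vec b_1+\eta(\vec z')\vec x$ and $\psi$ does not increase, $2)$ follows.

Now change $\si$ by $O(T^{-n})$ in the direction of $\vec b_1^\perp$ so that $\eta(\vec z')=Y'/Y$. This preserves \eqref{eq:eta} and defines $\al^\circ$. We have $L_{\al^\circ}(\vec z)=Y$ and $L_{\al^\circ}(\vec z')=Y'$. For large $C_2$ the errors in \eqref{eq:eta} are below $Q^{1-n}/10$.

\emph{The lattice attached to $\vec z'$.} Write $\pi'_{\al^\circ}(\vec w)=\vec v+u\vec e'$ with $\vec v\perp\vec e'$. We claim that for $P\in\{1,Q\}$ the inequalities
\begin{equation} \label{eq:box}
|\vec v|_2\leq\frac{MP}{40C_0},\qquad|u|\leq\frac{\e MY}{100\,Y'}P^{1-n}
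\end{equation}
imply $\vec w\in\Z\vec z'$. We may assume that $\vec w=q_1\vec z+\sum_{i\geq2}q_i\vec w_i$. Put $h=\max_{i\geq2}|q_i|$ and $\eta=\eta_{\al^\circ}(\vec w)$. Then
\[ \underline{\vec w}=M\sum_{i\geq2}q_iu_\si\vec b_i+\eta\vec x,\qquad
   \pi'_{\al^\circ}(\vec w)=\underline{\vec w}-\eta\frac Y{Y'}\vec x'. \]
The lines spanned by $\vec x'$ and $u_\si\vec b_1$ make an angle $O(T^{-n-1})$. Hence
\[ |\vec v|_2\geq M\Big(\frac h{2C_0}-\frac{|\eta|}T\Big),\qquad
   |u|\geq\frac{\e MY}{4Y'}|\eta|-O(Mh). \]
Together with \eqref{eq:box} this gives
\[ h\leq P/20+O(|\eta|/T),\qquad|\eta|\leq P^{1-n}/25+O(hT^{-n}). \]
Since $PT^{-n}\leq C_2^{-n}P^{1-n}$, for large $C_2$ and $T$ we get $|\eta|\leq P^{1-n}/10$ and $h\leq P/10$. If $P=1$, then $h=0$ and $q_1=\eta=0$. If $P=Q$ and $q_j$ is the first non-zero coefficient, then \eqref{eq:eta} gives $|\eta|>Q^{1-j}/2$, a contradiction. The claim follows.

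As $Y/Y'=(M'/M)^n$, the claim says that $g'_{M'/(MP)}\Gamma(\vec z',\al^\circ)$ has no non-zero point in the cylinder with axis $\vec e'$, radius $1/(40C_0)$ and half-height $\e/100$.

\emph{Choice of $\al'$.} Put $R=M'/(MQ)$. Since $T'\gg T$, we have $R\gg C_2$. Use the claim with $P=Q$, and apply Lemma \ref{l:equi} to a fixed non-zero $F\geq0$ supported in $\mathcal U'$. If $C_2$ is large, we get $\si'\perp\vec e'$ with $|\si'|_2\leq R^n$ and $u'_{\si'}\Gamma(\vec z',\al^\circ)\in\mathcal U'$. So $\al'=\al^\circ+r'\si'$ satisfies (a). Statement $3)$ holds because $r'R^n=Y/(|\vec x'|_2Q^n)$.

Passing from $\al^\circ$ to $\al'$ shears the lattice $g'_{M'/M}\Gamma(\vec z',\al^\circ)$ by at most $Q^{-n}$. So the claim with $P=1$ remains true for $\al'$, with half-height $\e/200$. Finally, $T'=\lambda M'/M$ with $1/(2C_0\e)\leq\lambda\leq3/\e$. This gives (b), provided that $\e\leq1/(80C_0^2)$.
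\end{proof}

For the base of induction take $\vec z_1=(\vec x_1,0)$, and let $L_\al(\vec z_1)=Y$. The points $\vec b$ of $g_T\Gamma(\vec z_1,\al)$ off the axis $\R\vec e$ have $|\vec b^\perp|_2\geq|\vec x_1|_2^{-2}$. The non-zero points on the axis have length at least $|\vec x_1|_2^n\geq1$. So (b) holds for every such $\al$, and Lemma \ref{l:equi} with $R=T$ provides one satisfying (a).

Iterating Lemma \ref{l:step} we get points $\vec z_k$, $\al_k$, $\al_k^\circ$. Since $r_{k+1}\ll r_kT_k^{-n-1}$, the limit $\al=\lim\al_k$ exists, and $|\al-\al_k^\circ|\ll r_kT_k^{-n-1}$ (the constant $C_2$ is now fixed). By (P2),
\begin{equation} \label{eq:final}
L_\al(\vec z_k)=Y_k\big(1+O(T_k^{-n-1})\big)=\varphi(|\vec x_k|)\big(1+O(\psi(|\vec x_k|)^{1+1/n})\big).
\end{equation}

Let $\vec z=\vec z_k$, $\vec z'=\vec z_{k+1}$. By (a), (P1) and (P2), the points of $\pi_\al(\Z^{n+1})$ not proportional to $\pi_\al(\vec z')$ have Euclidean length at least $M/(2C_0)$, whereas $|\vec x'|_2\leq2C_0\e M$. The multiples $j\pi_\al(\vec z')$ with $|j|\geq2$ have norm at least $2|\vec x'|-2|\vec x|$. So for small $\e$ and $A$ Lemma \ref{l:best} applies, and by the choice of $\vec x_1$ the $\pm\vec x_k$ are all the best approximations.

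By \eqref{eq:shift}, $\eta_\al(\vec w_2)=\eta_{\al^\circ}(\vec w_2)+O(T^{-n})$ at each step. Modulo $1$ this number does not depend on the choice of $\vec w_2$ above $\vec b_2$, and it determines the sign in \eqref{eq:eta}. So different sequences of signs give different $\al$, and we get a continuum of them.

To make \eqref{eq:final} one-sided, apply the construction to $\psi+B_0\psi^{2+1/n}$ with a large constant $B_0$, decreasing $A$ if necessary. Theorem \ref{t:all} is proved.

\section{Proof of Theorem \ref{t:critical}}

We call $[i!,(i+1)!)$ the $i$-th \emph{block}.

\subsection{Generic lattices}

By Minkowski's theorem we can fix $K$ such that every unimodular lattice has a non-zero vector of norm at most $K-1$. Let $W\subset\R^n$ be a linear hyperplane, let $\delta$ be small and $j\in\{1,2,3\}$. Denote by $\mathcal G_j(W,\delta)$ the set of unimodular lattices whose non-zero vectors of norm at most $jK$ satisfy
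\[ \dist(\vec b,W)>j\delta,\qquad\big||\vec b|-|\tilde{\vec b}|\big|>j\delta\quad(\tilde{\vec b}\neq\pm\vec b). \]

\begin{lemma} \label{l:generic}
Under the hypotheses of Lemma \ref{l:equi}, let $\si$ be random with density $f$. Then $u_{R^n\si}\Gamma\notin\mathcal G_2(W,\delta)$ with probability $\ll\delta+\delta^{-\ell}R^{-a}$.
\end{lemma}

\begin{proof}
By Siegel's mean value theorem, the first condition defining $\mathcal G_3$ fails on a set of measure $O(\delta)$. If it holds, the second can fail only for linearly independent $\vec b,\tilde{\vec b}$. For $n\geq3$ the mean number of independent pairs in a Borel subset of $\R^{2n}$ equals its volume \cite{Rog}, which in our case is $O(\delta)$. For $n=2$ this mean is a combination of Haar measures on the hypersurfaces $\det(\vec b,\tilde{\vec b})=D$, $0<|D|\ll1$. These measures are invariant under $(\vec b,\tilde{\vec b})\mapsto(t\vec b,t^{-1}\tilde{\vec b})$, which again gives $O(\delta)$.

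Thus $\mu(\mathcal G_3)=1-O(\delta)$. Convolve the indicator of $\mathcal G_3$ with a bump function on the $c\delta$-neighbourhood of the identity in $\mathrm{SL}_n(\R)$, with $c$ small. We get a compactly supported $F$ vanishing outside $\mathcal G_2$, with $0\leq F\leq1$, $\int F\,d\mu=1-O(\delta)$ and $\|F\|_\ell\ll\delta^{-\ell}$. Now apply Lemma \ref{l:equi}.
\end{proof}

\subsection{Existence for $\kappa<n+1$}

We keep the last $n$ best approximations exactly at their prescribed values. The digits of the $\tau_i$ that have not yet been looked at make the next lattice generic.

Fix a small $\e>0$ and then a large integer $N$. Put $\vec z_1=((N,0,\dots,0),1)$. Given $\vec z_k=(\vec x_k,p_k)$ with $|\vec x_k|$ in the $i$-th block, we now put
\[ T_k=4^{i/n},\quad M_k=T_k|\vec x_k|,\quad\rho_k=M_k^{-n-1},\quad\delta_k=T_k^{-\e}, \]
\[ Y_k=\varphi(|\vec x_k|)\asymp M_k^{-n},\qquad\vec e_k=\frac{\vec x_k}{|\vec x_k|_2},\qquad\xi_k=\frac{p_k+Y_k}{|\vec x_k|_2}. \]
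For fixed $\vec z_k$ the number $\xi_k$ is uniformly distributed in an interval of length $\asymp T_k\rho_k$. Let $\vec e_{2-n},\dots,\vec e_0$ be the coordinate vectors orthogonal to $\vec e_1$. Let $\xi_{2-n},\dots,\xi_0$ be auxiliary independent variables, uniform in $[0,1]$. Define $\al_k$ by
\begin{equation} \label{eq:system}
\langle\al_k,\vec e_j\rangle=\xi_j,\qquad k-n<j\leq k.
\end{equation}

\emph{Step $k$} is as follows. For each $j$ in \eqref{eq:system}, bisect repeatedly the interval known to contain $\xi_j$, learning each time which half contains it, until its length lies in $(\rho_k/2,\rho_k]$. Let $\al_k^*$ solve \eqref{eq:system} with the $\xi_j$ replaced by the midpoints. The step \emph{succeeds} if
\[ \Gamma(\vec z_k,\al_k^*)\in\mathcal G_1(W_k,\delta_k),\qquad W_k=\spanned(\vec e_{k-n+2},\dots,\vec e_k). \]
In that case choose, by a fixed rule, a point $\vec z_{k+1}$ projecting to a shortest non-zero vector of this lattice, with $|\eta_{\al_k^*}(\vec z_{k+1})|\leq1$ and $|\vec x_{k+1}-\vec x_k|\geq|\vec x_{k+1}|$. It is primitive, and it depends only on what has been learnt.

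Suppose that steps $1,\dots,k$ succeed. For $j\leq k$ we have
\[ \delta_jM_j\ll|\vec x_{j+1}|\ll M_j,\qquad\dist(\vec e_{j+1},W_j)\gg\delta_j. \]
So at each step the block number $i$ grows by at least $1$ and by at most $O(i/\log i)$. In particular, each $\xi_j$ involves a new $\tau_i$, and $T_{j+1}\leq T_j^{1+\e}$.

Write $T=T_k$, $M=M_k$. Let $P\lesssim Q$ mean $P\leq T^{C\e}Q$ with $C$ depending only on $n$, and let $\approx$ mean the two-sided estimate. The systems defining $\al_k$ and $\al_{k+1}$ have determinants $\gtrsim1$ in absolute value. Also $|\langle\al_k^*,\vec e_{k+1}\rangle-\xi_{k+1}|\ll Y_k/|\vec x_{k+1}|\lesssim\rho_k$. Hence
\begin{equation} \label{eq:close}
M_{k+1}\approx MT,\qquad|\al_k-\al_k^*|\lesssim\rho_k,\qquad|\al_{k+1}-\al_k^*|\lesssim\rho_k.
\end{equation}
By (P2), a shift of size $\lesssim\rho_k$ changes the objects attached to $\vec z_k$ by a relative amount $\lesssim1/T$. For small $\e$ this is negligible compared with $\delta_k$.

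\begin{lemma} \label{l:failure}
Conditionally on what has been learnt in successful steps $1,\dots,k$, step $k+1$ fails with probability $\ll\delta_k$. Step $1$ fails with probability $\ll\delta_1$.
\end{lemma}

\begin{proof}
Write $\vec z=\vec z_k$, $\vec z'=\vec z_{k+1}$. Since $|\al_{k+1}-\al_{k+1}^*|\lesssim\rho_{k+1}$, the step succeeds whenever $\Gamma(\vec z',\al_{k+1})\in\mathcal G_2(W_{k+1},\delta_{k+1})$.

Condition also on $\xi_{k+1}$. The variables $\xi_{k-n+2},\dots,\xi_k$ are still independent and uniform in intervals of length $\asymp\rho_k$. So $\al_{k+1}$ is uniform in a parallelepiped $\Pi$ in the hyperplane $L_\al(\vec z')=Y'$. Let $\si\perp\vec e'$ be an independent vector with density $f$. Adding $\delta_k\rho_k\si$ to $\al_{k+1}$ changes its law by $O(\delta_k)$ in total variation. By (P1) it acts on the lattice as $u'_{R^n\si}$, where $R^n=\delta_k\rho_k/r'\approx T^n$. In view of Lemma \ref{l:generic}, for small $\e$ it suffices to show that for all $\al\in\Pi$ the first minimum of $g'_R\Gamma(\vec z',\al)$ is $\gtrsim1$.

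Suppose this lattice has a non-zero vector of length at most $\lambda$, where $1/T\leq\lambda\leq1$. It comes from a point $\vec w\notin\Z\vec z'$ with
\[ \pi'_\al(\vec w)=\vec v+u\vec e',\qquad\vec v\perp\vec e',\qquad|\vec v|\lesssim\lambda M,\qquad|u|\lesssim\lambda MT^n. \]
Subtracting a multiple of $\vec z'$, we may assume that $|\underline{\vec w}|\lesssim M$. Then the bound for $u$ gives $|\eta_\al(\vec w)|\lesssim\lambda$. So $\pi_\al(\vec w)$ and $\pi_\al(\vec z')$ differ from $\underline{\vec w}$ and $\vec x'$ by $\lesssim M/T$, and they span an area $\lesssim\lambda M^2$.

If they are independent, this area is $\gg\delta_k^2M^2$, because step $k$ succeeded. So $\lambda\gtrsim1$. Otherwise $\vec w\equiv j\vec z$ modulo $\Z\vec z'$ with an integer $j\neq0$. Then $|u|\gtrsim MT^n$, and again $\lambda\gtrsim1$.

For step $1$ argue in the same way with $R=Y_1^{-1/n}$, which corresponds to shifts of size $1/N\leq\delta_1$. The lattice $g_R\Gamma(\vec z_1,\al)$ projects along $\vec e_1$ onto $\Z^{n-1}$. Being unimodular, it meets the axis in $\Z\vec e_1$. So its first minimum is $\gg1$.
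\end{proof}

If $|\vec x_1|$ lies in block $i_0$, the probability that some step fails is $\ll\sum_{i\geq i_0}4^{-i\e/n}$, which tends to $0$ as $N\to\infty$.

Suppose that no step fails. By \eqref{eq:close}, $\al=\lim\al_k$ exists, and it lies within $\lesssim\rho_k$ of both $\al_k$ and $\al_k^*$. The gap between norms in the definition of $\mathcal G_1$ shows that Lemma \ref{l:best} applies. So the $\pm\vec x_k$ are all the best approximations from $\vec x_1$ on. By \eqref{eq:system} we have $L_{\al_{k+n-1}}(\vec z_k)=Y_k$, whence
\[ \Big|\frac{L_\al(\vec z_k)}{Y_k}-1\Big|\lesssim\frac{\rho_{k+n-1}|\vec x_k|}{Y_k}\approx T^{-1-(n-1)(n+1)}\asymp\psi(|\vec x_k|)^n. \]
For small $\e$ this gives \eqref{eq:kappa}. Since $N$ is arbitrarily large, a suitable $\al$ exists almost surely.

\subsection{Non-existence for $\kappa>n+1$}

A form is \emph{singular on average} if for every $\e>0$ the system $0<|\vec x|<2^l$, $\|\langle\al,\vec x\rangle\|<\e2^{-nl}$ is soluble for a set of $l\in\N$ of density one. S.~Kadyrov, D.~Kleinbock, E.~Lindenstrauss and G.~Margulis \cite[Corollary 1.2]{KKLM} proved that the set $\mathcal S$ of such $\al$ has Hausdorff dimension at most $n^2/(n+1)$.

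Let $\al$ satisfy \eqref{eq:kappa}, and put $X_k=|\vec m_k|$. By Minkowski's theorem,
\begin{equation} \label{eq:mink}
X_{k+1}\ll X_k\theta_k^{-1/n}.
\end{equation}
If $X_k<2^l\leq X_{k+1}$ and the above system is insoluble, then $2^l\geq X_k(\e/\theta_k)^{1/n}$. By \eqref{eq:mink} this leaves $O_\e(1)$ values of $l$ for each $k$, and it can happen only when $X_{k+1}/X_k\geq(\e/\theta_k)^{1/n}$. As $\theta_k\to0$, such $l$ have density zero. Thus $\al\in\mathcal S$.

Put
\[ \mu_i(\al)=\min\big\{|\vec x|^n\|\langle\al,\vec x\rangle\|:\ 0<|\vec x|<(i+1)!\big\}. \]
The minimum is attained at a best approximation. Call $i$ \emph{occupied} if the $i$-th block contains some $X_k$. Decrease $\kappa$ slightly, keeping $\kappa>n+1$. Then there is an arbitrarily large occupied $i_0$ such that for all $i\geq i_0$
\begin{equation} \label{eq:dich}
|\mu_i(\al)-\tau_i|\leq4^{-\kappa i}\ \text{ if $i$ is occupied},\qquad\mu_i(\al)>\tfrac72\,4^{-i}\ \text{ otherwise}.
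\end{equation}
So it suffices to fix a large $i_0$ and show that such an $\al$ exists with probability zero.

Take a ball with centre $\al_0$ and small radius $\rho$. On it $\mu_i$ varies by $O((i+1)!^{\,n+1}\rho)$. This is at most $4^{-\kappa i}$ for $i\leq I$, where $I!=\rho^{-1/(n+1)+o(1)}$. Suppose that, for some value of $\psi$, the ball contains an $\al$ as above. By \eqref{eq:dich}, its occupied $i\in[i_0,I]$ form the set
\[ J=\{i\in[i_0,I]:\mu_i(\al_0)<3\cdot4^{-i}\}, \]
which depends only on the ball. Moreover, $|\tau_i-\mu_i(\al_0)|\leq2\cdot4^{-\kappa i}$ for all $i\in J$. The probability of the latter event is at most $\prod_{i\in J}4^{1-(\kappa-1)i}$.

If $i<i'$ are consecutive occupied numbers, then \eqref{eq:mink} gives $i'!/i!\leq C(i+1)4^{i/n}$. Therefore
\[ \prod_{i\in J}C(i+1)4^{i/n}\geq I!/i_0!. \]
Fix $s$ with $n^2/(n+1)<s<n(\kappa-1)/(n+1)$. Comparing the two products, we see that if $i_0$ is large in terms of $s$, then the ball contains an $\al$ as above with probability $\ll_{i_0}\rho^s$. The set $\mathcal S$ can be covered by balls with $\sum\rho^s$ arbitrarily small. This proves Theorem \ref{t:critical}.

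\begin{remark}
The order of the error in Theorem \ref{t:sharp} is optimal already for constant $\psi$. In the Euclidean plane take $\psi=1/K$ with $K\in\N$. Applying \eqref{eq:lower} to $\vec x$ and to $K|\vec x|^2\vec x$ gives $\|\Theta\vec x\|>\varphi(|\vec x|)(1+\psi^3|\vec x|^{-6})$.
\end{remark}

\begin{remark}
We have not determined the best exponent that serves in Theorem \ref{t:all} for \emph{every} $\psi$. Our results place it between $2+1/n$ and $n+1$, and Theorem \ref{t:critical} suggests the upper value. Also, in contrast to \cite{GM}, we have not computed the constants $A$ and $B$.
\end{remark}

\end{document}
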